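\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{q}{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\ER}{\ensuremath{\exists\mathbb R}}
\newcommand{\FER}{\ensuremath{\forall\exists\mathbb R}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\NT}{\mathrm{NTIME}}
\newcommand{\TIME}{\text{-}\mathrm{TIME}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\tab}{\operatorname{tab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Triples}{\textsc{Area Universality for Triples wPFA}}
\newcommand{\UPAE}{\textsc{Universal Prescribed Area Extension}}
\newcommand{\HD}{\textsc{Hausdorff Distance}}

\title{Unconditional Lower Bounds for the Complexity Class \FER\ and Area-Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

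\begin{document}
\maketitle

\begin{abstract}
The class \FER\ describes geometric questions of the form ``can every demand
be realized?''. Its complete problems are believed to be hard, but this belief
rests on unproven separations of complexity classes. We prove lower bounds that
need no assumption.

Deciding a sentence over the reals of length $N$ with $k\ge2$ quantifier blocks
requires time $N^{k-o(1)}$ on a word RAM, even if the algorithm is
nondeterministic or co-nondeterministic. Three blocks require Boolean circuits
of size $N^{1.25}$, and $k\ge5$ blocks require size $N^{k-3-o(1)}$. The
near-quadratic bound for two blocks carries over to the Hausdorff distance of
semi-algebraic sets, to area-universality for triples with a partial fixed
assignment, and to a problem on straight-line drawings of plane graphs with
prescribed face areas. Moreover, either the real polynomial hierarchy differs
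from the Boolean one, or infinitely many of its consecutive levels are
separated with respect to almost linear reductions.
\end{abstract}

\noindent\textbf{Keywords:} universal existential theory of the reals, lower
bound, circuit complexity, planar graph, face area, area-universality

\section{Introduction}

A cartogram displays numbers as the sizes of regions. In the language of graph
drawing, we are given a plane graph $G$ and an \emph{area assignment}
$\mathcal A$, which gives a positive number to each inner face. A planar
straight-line drawing with the same faces as $G$ is \emph{$\mathcal A$-realizing}
if each inner face $f$ has area $\mathcal A(f)$. If such a drawing exists for
all $\mathcal A$, then $G$ is \emph{area-universal}.

Dobbins, Kleist, Miltzow, and Rz\k{a}\.zewski~\cite{DKMR} conjectured that
recognizing area-universal graphs is complete for the class \FER. They proved
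completeness for the following variant, in which planarity is dropped and there
is a partial fixed assignment.

\begin{framed}\noindent\Triples\\
\textbf{Input:} A set $V$, a family $F$ of triples from $V$, and positive
areas for some of the triples.\\
\textbf{Question:} Whichever positive areas are chosen for the other triples,
can $V$ be placed in the plane so that each triple spans a triangle of its area?
\end{framed}

They also proposed to study \emph{universal extension} problems, in which every
partial solution of a given kind has to be completed. For drawings with
prescribed areas, this leads to a problem that keeps planarity.

\begin{framed}\noindent\UPAE\\
\textbf{Input:} A plane graph $G$, an area assignment $\mathcal A$, and, for
some vertices $v$, a closed segment $s_v$, which may be a point. All numbers
are rational.\\
\textbf{Question:} Does every placement of these vertices on their segments
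extend to an $\mathcal A$-realizing drawing?
\end{framed}

A third problem from their paper is now known to be
\FER-complete~\cite{JKM,SS}.

\begin{framed}\noindent\HD\\
\textbf{Input:} Two subsets of a Euclidean space, given by quantifier-free
formulas, and a rational number $t$.\\
\textbf{Question:} Is their Hausdorff distance at most $t$?
\end{framed}

A completeness result does not by itself exclude a fast algorithm. For SAT, for
instance, even a linear-time algorithm on a RAM has not been ruled out. In this
paper we show that the situation is different for \FER.

\subsection{Introduction to the Real Hierarchy}

We consider prenex sentences over $(\R,0,1,+,\cdot,=,<)$ and measure their
length $N$ in bits. A formula is \emph{linear} if it contains no
multiplication. A \emph{block} is a maximal run of equal quantifiers. Let
$\TR_k$ be the set of true sentences with at most $k$ blocks. The sentences
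with prefix $\exists$ form the problem ETR, and those with prefix
$\forall\exists$ form the problem UETR. The classes \ER\ and \FER\ consist of
the problems that reduce to ETR and to UETR in polynomial time. The problems
that reduce to some $\TR_k$ form the \emph{real polynomial hierarchy}. It
contains the polynomial hierarchy PH and lies in PSPACE~\cite{Renegar}. None
of the inclusions
\[\mathrm P\subseteq\mathrm{NP}\subseteq\ER\subseteq\FER\subseteq\mathrm{PSPACE}\]
is known to be strict.

\subsection{Our Results}

Running times refer to the word RAM with words of logarithmic length. Our main
result is a polynomial lower bound whose exponent is the number of blocks.

\begin{theorem}\label{thm:time}
For every $k\ge2$ and $\eps>0$, the problem $\TR_k$ is neither in
$\NT(N^{k-\eps})$ nor in $\mathrm{co}\NT(N^{k-\eps})$. This remains true for
linear sentences with a prescribed first quantifier. In particular, it holds
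for UETR with $k=2$.
\end{theorem}

So neither yes-instances nor no-instances of UETR have certificates that can be
checked in time $N^{2-\eps}$. The same is true in geometry.

\begin{theorem}\label{thm:geo}
For every $\eps>0$, none of the problems \Triples, \HD, and \UPAE\ is in
$\NT(N^{2-\eps})$ or in $\mathrm{co}\NT(N^{2-\eps})$.
\end{theorem}

The last problem needs extra care. Removing the crossings of a general instance
can square its size, which would cancel the entire lower bound. We therefore
construct hard instances that fit into a strip of polylogarithmic height.

With a third block, we obtain lower bounds for Boolean circuits with gates of
fan-in two.

\begin{theorem}\label{thm:circ}
The problem $\TR_k$ has no circuits of size $O(N^c)$ if $k\ge3$ and
$c<\sqrt[3]2$, or if $k\ge5$ and $c<k-3$. This remains true for linear
sentences.
\end{theorem}

Finally, we obtain two statements on how the classes relate to each other. The
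first says that the inclusions $\mathrm{NP}\subseteq\ER\subseteq\FER$ cannot
both be reversed cheaply.

\begin{corollary}\label{cor:ab}
Let $a,b\ge1$. If UETR reduces to ETR in time $O(N^a)$ and ETR reduces to SAT
in time $O(N^b)$, then $ab\ge2$.
\end{corollary}

\begin{theorem}\label{thm:levels}
The real polynomial hierarchy differs from PH, or there are infinitely many $k$
such that $\TR_{k+1}$ does not reduce to $\TR_k$ in time $N^{1+o(1)}$. For
linear sentences, the second statement holds unconditionally.
\end{theorem}

All these results come from a Cook-Levin-type theorem in which the sentence is
much shorter than the computation it describes (Theorem~\ref{thm:sim}). Let us
be clear about their limits. The bounds are polynomial. They do not separate
any of the classes above, and they do not settle the conjecture
of~\cite{DKMR}.

\subsection{Lower Bounds over the Reals -- State of the Art \& Related Work}

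\paragraph{Boundedly many blocks.}
Schaefer and \v{S}tefankovi\v{c}~\cite{SS} showed that the levels of the real
hierarchy are robust under changes of the signature and of the range of the
quantifiers. Two recent preprints place \ER\ in the counting
hierarchy~\cite{Meiburg,OpenAI}, and the second covers two blocks as well.
Hamm, Meijer, Miltzow, and Patro~\cite{HMMP} separated the levels relative to
oracles. For linear sentences, Sontag~\cite{Sontag} proved that each fixed
number of blocks gives a problem in PH. We are not aware of an earlier
unconditional lower bound $N^{1+\Omega(1)}$ for any $\TR_k$ on general RAMs or
circuits. The bounds for algebraic computation trees~\cite{BenOr} concern real
inputs and do not apply to algorithms that read bits.

\paragraph{Unboundedly many blocks.}
Without a bound on the number of blocks, exponential lower bounds are classical,
even for linear sentences~\cite{FR,Berman}. We use two ideas from this line of
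work. Fischer and Rabin~\cite{FR} store a computation in the digits of a real
number. A universal quantifier allows one copy of a subformula to check many
steps~\cite{SM73,FR}, an idea that also drives the lower bounds for quantifier
elimination~\cite{DH,BD}. F\"urer~\cite{Furer} counted alternations in such
constructions for Presburger arithmetic. Our task is to gain a full factor $N$
from every block and to lose only logarithmic factors elsewhere.

\paragraph{Polynomial lower bounds.}
Transferring a time hierarchy theorem through a short reduction has given
unconditional polynomial bounds for pebble games~\cite{AIK,Berkholz}.
Stockmeyer and Meyer~\cite{SM02} transferred a diagonal circuit lower bound to
a logical theory of non-elementary complexity. Our circuit bounds rest on the
arguments of Kannan~\cite{Kannan} and of Karp and Lipton~\cite{KL}.

\section{Preliminaries}

We first collect the facts on Boolean computation that we need. Afterwards, we
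show how a short real formula reads from a long table, and we combine the two.
The notation $\Ot(\cdot)$ hides polylogarithmic factors. Hidden constants may
depend on the number of blocks and on the language under consideration.

\subsection{Toolbox: Boolean Computations}

A language $L$ is in $\Sigma_j\TIME(T)$ if
\[x\in L\iff\exists y_1\,\forall y_2\cdots Q_jy_j\colon R(x,y_1,\dots,y_j),\]
where the strings $y_i$ have length $O(T(n))$ for $n=|x|$, and $R$ is decidable
in time $O(T(n))$. The complements form $\Pi_j\TIME(T)$, and
$\NT=\Sigma_1\TIME$. Nondeterministic RAMs and nondeterministic multitape
Turing machines simulate each other with polylogarithmic overhead~\cite{GS}.
Hence the next two lemmas do not depend on the choice between these models.

\begin{lemma}[Time hierarchy \cite{Cook,vM}]\label{lem:hier}
Let $a>b\ge1$ be rational. Then $\NT(n^a)\not\subseteq\NT(n^b)$, and
$\Sigma_j\TIME(n^a)\not\subseteq\Pi_j\TIME(n^b)$ for every $j\ge1$.
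\end{lemma}

\begin{lemma}[\cite{FLMV}, in the form stated in \cite{Williams}]\label{lem:cl}
Let $K\in\NT(n)$. For every string $w$ there is a 3-CNF formula $\varphi_w$ of
size $\Ot(|w|)$ that is satisfiable if and only if $w\in K$. An algorithm with
random access to $w$ computes the $i$th clause of $\varphi_w$ in
polylogarithmic time.
\end{lemma}

A \emph{local verifier} is a Boolean circuit $V$ of size polylogarithmic in $n$
that can be constructed from $n$ in polylogarithmic time. It has an input $z$
and may contain \emph{query gates}. Each query gate belongs to one of the
strings $x,y_1,\dots,y_j$. It receives an address and returns the bit of that
string at this address. Addresses beyond the end of a string are never used.

\begin{lemma}\label{lem:local}
Let $L$ be in $\Sigma_j\TIME(n^a)$ or in $\Pi_j\TIME(n^a)$, where $a\ge1$.
Then there is a local verifier $V$ with
\[x\in L\iff Q_1y_1\cdots Q_jy_j\,Q_{j+1}z\colon V^{x,y_1,\dots,y_j}(z)=1 .\]
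The quantifiers alternate, $Q_1$ is the first quantifier of the class, and
each $y_i$ has length $\Ot(n^a)$.
\end{lemma}

\begin{proof}
After complementing $L$ if necessary, we have $Q_j=\exists$. Pad
$w=(x,y_1,\dots,y_{j-1})$ to length $\Theta(n^a)$. Then ``$\exists y_j\colon R$''
is a property of $w$ in nondeterministic linear time. By Lemma~\ref{lem:cl}, it
holds if and only if some assignment satisfies every clause of $\varphi_w$. We
take this assignment as the new string $y_j$, and the index of a clause as $z$.
The verifier computes the clause and queries its three variables. It accepts if
the clause is satisfied or if $z$ is not the index of a clause.
\end{proof}

\subsection{Storing Tables in Real Numbers}\label{sec:tables}

Define $\sigma\colon\R\to\R$ by $\sigma(t)=2t$ if $2t<1$, and by
$\sigma(t)=2t-1$ otherwise. For $h\ge0$, \emph{digit $h$} of $t$ is $1$ if
$2\sigma^h(t)\ge1$, and $0$ otherwise. Digits are defined for all reals. On
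$[0,1)$ they are the binary digits. The \emph{midpoint} of a bit string
$b_0\dots b_{H-1}$ is
\[\sum_{h<H}b_h2^{-h-1}+2^{-H-1}.\]
Every real at distance less than $2^{-H-1}$ from the midpoint has
$b_0,\dots,b_{H-1}$ as its first $H$ digits.

Fix $d\ge1$ and let $m=2^\ell$. We call a prenex linear formula
\emph{$d$-short} if it has length $\Ot(m)$ and its prefix is
$\exists\forall\exists\cdots$ with $d$ blocks, some of which may be empty.
Conjunctions and disjunctions of polylogarithmically many $d$-short formulas
are again $d$-short: rename the bound variables and merge corresponding blocks.
All formulas below can be written down in time $\Ot(m)$.

\begin{lemma}\label{lem:shift}
For $0\le p\le d\ell$, there is a $d$-short formula $E_{d,p}(A,B)$ that
expresses $B=\sigma^{2^p}(A)$.
\end{lemma}

\begin{proof}
The relation $B=\sigma(A)$ has a quantifier-free linear formula of constant
size. For $d=1$, let $r=2^p\le m$ and use
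\[\exists C_0,\dots,C_r\colon C_0=A\wedge C_r=B\wedge
\bigwedge_{i<r}C_{i+1}=\sigma(C_i).\]

Let $d>1$. If $p\le(d-1)\ell$, use $E_{d-1,p}$. Otherwise, let
$r=2^{p-(d-1)\ell}\le m$ and $E=E_{d-1,(d-1)\ell}$, and use
\begin{multline*}
\exists C_0,\dots,C_r\ \forall U,W,W'\colon\ C_0=A\ \wedge\ C_r=B\ \wedge\\
\Bigl(\Bigl[\bigvee_{i<r}(U=C_i\wedge W=C_{i+1})\Bigr]\wedge E(U,W')
\ \Rightarrow\ W'=W\Bigr).
\end{multline*}
Since $E$ is the graph of the total function $\sigma^{m^{d-1}}$, the second
line says that $C_{i+1}=\sigma^{m^{d-1}}(C_i)$ for all $i<r$. So the formula is
correct. It contains one copy of $E$ and $O(m)$ further symbols. This copy
occurs in a premise. In prenex form, its $d-1$ blocks thus begin with
$\forall$, and the first of them merges with $\forall U,W,W'$. This gives $d$
blocks in total.
\end{proof}

For $Y=(Y_0,\dots,Y_{m-1})\in\R^m$, let $\tab(Y)$ be the table with $m$ rows
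and $m^d$ columns whose entry $(i,h)$ is digit $h$ of $Y_i$. Taking the
midpoints of the rows shows that every table of this format occurs. We identify
tables with strings of length $m^{d+1}$. An address consists of the $\ell$
bits of $i$ and the $d\ell$ bits $h_0,\dots,h_{d\ell-1}$ of $h=\sum_p h_p2^p$.

\begin{lemma}\label{lem:read}
There is a $d$-short formula that, given $Y$ and the bits of an address,
expresses that $B$ is the entry of $\tab(Y)$ at this address.
\end{lemma}

\begin{proof}
Quantify $T_0,\dots,T_{d\ell}$ existentially and require the following.
\begin{enumerate}
\item For some $i<m$, the row bits encode $i$ and $T_0=Y_i$.
\item For each $p<d\ell$, either $h_p=0$ and $T_{p+1}=T_p$, or $h_p=1$ and
$E_{d,p}(T_p,T_{p+1})$ holds.
\item Either $2T_{d\ell}\ge1$ and $B=1$, or $2T_{d\ell}<1$ and $B=0$.
\end{enumerate}
The first two conditions force $T_{d\ell}=\sigma^h(Y_i)$. The first has
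$O(m\log m)$ symbols, and the second combines $O(\log m)$ formulas that are
$d$-short.
\end{proof}

\subsection{A Cook-Levin-type Theorem with Short Sentences}

\begin{theorem}\label{thm:sim}
Let $1\le j<k$ and $L\in\Sigma_j\TIME(n^{k-j+1})$. Given $x\in\{0,1\}^n$, one
can construct in time $\Ot(n)$ a linear sentence $\Psi_x$ with at most $k$
blocks that begins with $\exists$ and is true if and only if $x\in L$. The
sentence arises from a template, which depends only on $n$, by inserting the
bits of $x$ as constants. The same holds for $\Pi_j$ and $\forall$.
\end{theorem}

\begin{proof}
Let $d=k-j$ and apply Lemma~\ref{lem:local}. We may assume $Q_{j+1}=\exists$,
since otherwise we complement $L$ and negate the resulting sentence. Choose a
power of two $m=\Ot(n)$ such that every $y_i$ has length at most $m^{d+1}$, and
pad the strings to this length.

For each $i\le j$, introduce a vector $Y^i$ of $m$ real variables. Let $G$
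consist of one real variable for each input bit and each gate of $V$. The
sentence $\Psi_x$ is
\[Q_1Y^1\cdots Q_jY^j\ \exists G\colon\Phi,\]
where $\Phi$ is the conjunction of the following conditions.
\begin{enumerate}
\item Each variable of $G$ is $0$ or $1$, each ordinary gate has the correct
value, and the output is $1$.
\item For each query to $x$, there is some $i<n$ such that the address is $i$
and the answer is the constant $x_i$.
\item Each query to $y_i$ is answered according to $\tab(Y^i)$, as expressed by
Lemma~\ref{lem:read}.
\end{enumerate}
There are polylogarithmically many conditions, so $\exists G\colon\Phi$ is
$d$-short, and $\Psi_x$ has at most $j+d=k$ blocks. The formula
$\exists G\colon\Phi$ holds if and only if $V$ accepts some $z$ when
$y_i=\tab(Y^i)$ for all $i$. Because $\tab$ is surjective, quantifying over
$Y^i$ has the same effect as quantifying over $y_i$. Hence $\Psi_x$ is true if
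and only if $x\in L$. The bits of $x$ occur only in the second condition.
\end{proof}

In particular, every language in PH reduces in time $\Ot(n)$ to $\TR_k$ for
some $k$.

\section{Hardness of Sentences with Few Blocks}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We may assume that $\eps<1$ is rational. By Theorem~\ref{thm:sim} with $j=1$,
every language in $\NT(n^k)$ reduces in time $\Ot(n)$ to linear sentences with
$k$ blocks that begin with $\exists$. An algorithm for these sentences in
$\NT(N^{k-\eps})$ or $\mathrm{co}\NT(N^{k-\eps})$ would place $\NT(n^k)$ in
$\NT(n^{k-\eps/2})$ or $\mathrm{co}\NT(n^{k-\eps/2})$, respectively. Both
contradict Lemma~\ref{lem:hier}. For sentences that begin with $\forall$, we
negate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
SAT is in $\NT(\Ot(N))$, so the two reductions place UETR in
$\NT(\Ot(N^{ab}))$. Theorem~\ref{thm:time} gives $ab\ge2$.
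\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Suppose that $\TR_{k+1}$ reduces to $\TR_k$ in time $N^{1+o(1)}$ for all
$k\ge k_0$. We compose the reduction of Theorem~\ref{thm:sim} with finitely
many of these. It follows that every language in PH reduces to $\TR_{k_0}$ in
time $n^{1+o(1)}$.

If $\TR_{k_0}$ were in PH, it would lie in $\Pi_j\TIME(N^b)$ for some integers
$j$ and $b$. Then $\mathrm{PH}\subseteq\Pi_j\TIME(n^{b+1})$, contrary to
Lemma~\ref{lem:hier}. So $\TR_{k_0}\notin\mathrm{PH}$.

The same argument applies to linear sentences. Here the conclusion is
impossible, because the true linear sentences with $k_0$ blocks form a language
in PH~\cite{Sontag}.
\end{proof}

\subsection{Circuit Size}

We need two classical arguments together with their running times, so we
include the proofs.

\begin{lemma}[after Kannan \cite{Kannan}]\label{lem:kannan}
Let $s'>s\ge1$ be rational. Some language in $\Sigma_4\TIME(n^{s'})$ requires
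circuits of size greater than $n^s$ for all large $n$.
\end{lemma}

\begin{proof}
Let $r=\lceil\frac{s+s'}2\log_2n\rceil$. Call a function
$f\colon\{0,1\}^r\to\{0,1\}$ \emph{hard} if no circuit of size at most $n^s$
computes it. There are only $2^{O(n^s\log n)}$ such circuits, so a hard
function exists for large $n$. Our language applies the hard function with the
lexicographically first truth table to the first $r$ bits $x'$ of $x$. Fixing
the other input bits shows that the language has no circuit of size $n^s$.

A string $x$ is in the language if and only if
\[\exists f\ \forall C,g\ \exists u,D\ \forall v\colon\quad
f(x')=1\ \wedge\ C(u)\ne f(u)\ \wedge\ \bigl(g<f\Rightarrow D(v)=g(v)\bigr).\]
Here $f,g$ are truth tables, $C,D$ are circuits of size at most $n^s$, and
$u,v\in\{0,1\}^r$. The predicate is decidable in time $O(n^{s'})$.
\end{proof}

\begin{lemma}[after Karp and Lipton \cite{KL}]\label{lem:kl}
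Let $c\ge1$, and suppose that every language in $\NT(\Ot(n))$ has circuits of
size $\Ot(n^c)$. Then $\Sigma_4\TIME(T)\subseteq\Sigma_2\TIME(\Ot(T^{c^2}))$
for $T=n^a$ with rational $a\ge1$.
\end{lemma}

\begin{proof}
Let $R(w,y_3,y_4)$ be the predicate of the language, where $w=(x,y_1,y_2)$.
Consider the set of triples $(w,y_3,u)$ such that $u$ is a prefix of some $y_4$
for which $R$ fails. By assumption, a circuit $S_1$ of size $\Ot(T^c)$ decides
this set for the relevant input length.

Next, consider the set of triples $(S,w,u)$ such that $S$ is a circuit of that
size and $u$ is a prefix of some $y_3$ with $S(w,y_3,\lambda)=0$. Here
$\lambda$ is the empty string. A circuit $S_2$ of size $\Ot(T^{c^2})$ decides
this set. We have $S_2(S_1,w,\lambda)=1$ if and only if
$\exists y_3\forall y_4\colon R$.

By downward induction on $|u|$, a candidate for $S_1$ or $S_2$ is correct if
and only if it passes the following test on every input. If $u$ has full
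length, then its value agrees with the defining predicate. Otherwise, its value
is the disjunction of its values at $u0$ and $u1$.

We guess $y_1,S_1,S_2$ existentially. Then we choose $y_2$ and one test input
for each circuit universally. We accept if both tests succeed and
$S_2(S_1,w,\lambda)=1$. This takes time $\Ot(T^{c^2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Suppose that linear sentences with $k$ blocks are decided by circuits of size
$O(N^c)$. We may assume that $c\ge1$ is rational. The reduction in
Theorem~\ref{thm:sim} only inserts the input bits into a template. Hence, for
each $j<k$,
\begin{equation}\label{eq:small}
\text{every language in }\Sigma_j\TIME(n^{k-j+1})
\text{ has circuits of size }\Ot(n^c).
\end{equation}

If $k\ge5$ and $c<k-3$, then the case $j=4$ of~\eqref{eq:small} contradicts
Lemma~\ref{lem:kannan} with $c<s<s'=k-3$.

Now let $k\ge3$ and $c^3<2$. Choose rationals $c<s<s'$ with $s'c^2<2$. The case
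$j=1$ of~\eqref{eq:small} gives the hypothesis of Lemma~\ref{lem:kl}.
Therefore the language of Lemma~\ref{lem:kannan} lies in $\Sigma_2\TIME(n^2)$.
By the case $j=2$, it has circuits of size $\Ot(n^c)$, a contradiction.
\end{proof}

\section{Hardness of the Geometric Problems}

In this section we prove Theorem~\ref{thm:geo}. Fix $L\in\mathrm{co}\NT(n^2)$.
By Lemma~\ref{lem:hier}, it suffices to reduce $L$ to each of the three
problems in time $\Ot(n)$.

Lemma~\ref{lem:local} provides a local verifier $V$ and a power of two
$m=\Ot(n)$, with $m\ge\max(n,2)$, such that
\begin{equation}\label{eq:L}
x\in L\iff\text{for every $m\times m$ table $y$ there is a $z$ with }
V^{x,y}(z)=1.
\end{equation}
We use the tables of Section~\ref{sec:tables} with $d=1$. If $x\notin L$, we
fix a table $y^*$ for which $V$ rejects every $z$. We denote by
$Y^*\in[0,1]^m$ the vector of the midpoints of its rows.

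\subsection{Triples and Hausdorff Distance}

\paragraph{Triples.}
Theorem~\ref{thm:sim} reduces $L$ to UETR in time $\Ot(n)$. Dobbins et
al.~\cite[Sections 2.1 and 3]{DKMR} reduce UETR to \Triples\ in two steps. The
first step yields a system of linearly many addition and multiplication
constraints. The second step creates a constant number of points and triples
for each variable and each constraint. So the whole reduction takes time
$\Ot(n)$.

\paragraph{Hausdorff distance.}
Write the sentence from the proof of Theorem~\ref{thm:sim} as
$\forall Y\in\R^m\,\exists Z\in\R^r\colon\Phi(Y,Z)$, where $\Phi$ is
quantifier-free and $r=\Ot(m)$. Whether a suitable $Z$ exists depends only on
$\tab(Y)$. If it exists and $Y\in[0,1]^m$, then it can be chosen in $[0,1]^r$.
Indeed, each coordinate of $Z$ is a bit, an iterate of some $Y_i$ under
$\sigma$, or irrelevant.

Let $D=(2^{-1},2^{-2},\dots,2^{-3m})$ and $\delta=2^{-3m}$, and define
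\begin{align*}
A&=\{(Y,0,D):Y\in[0,1]^m\},\\
B&=\{(Y,\delta Z,D):Y\in[0,1]^m,\ Z\in[0,1]^r,\ \Phi(Y,Z)\}\cup\{(0,0,D)\}.
\end{align*}
Both sets have descriptions of length $\Ot(m)$. The vector $D$ is defined by
$3m$ halving equations. To describe $B$, we multiply every linear atom by the
last coordinate of $D$, which equals $\delta$.

If $x\in L$, then the Hausdorff distance is at most $\delta\sqrt r$, and this
is at most $2^{-2m}$ for large $n$. If $x\notin L$, then all $Y$ at distance
less than $2^{-m-1}$ from $Y^*$ have the table $y^*$ and are nonzero. So the
point $(Y^*,0,D)$ of $A$ has distance at least $2^{-m-1}$ from $B$. Thus the
threshold $t=2^{-2m}$ completes the reduction.

\subsection{Plane Graphs}

The \emph{incidence graph} of a set of constraints joins each constraint to
its variables. We use the gadgets of Dobbins et al.\ in the following form.

\begin{lemma}[{\cite[Section 4]{DKMR}}]\label{lem:gadgets}
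Consider constraints of the forms $X=1$, $X+Y=Z$, and $X\cdot Y=1$. Suppose
that their incidence graph has maximum degree three and is given with a planar
orthogonal drawing on a grid of $M$ points. In time $\Ot(M)$, one can construct
a plane graph with an area assignment and some fixed vertices, together with a
vertex $v_X$ and a unit segment for each variable $X$, such that the following
holds. The realizing drawings that respect the fixed vertices correspond to the
solutions with all values in $(0,5)$. In such a drawing, $v_X$ lies on its
segment at distance $X/5$ from a designated end.
\end{lemma}

In~\cite{DKMR}, the size is only claimed to be polynomial. The bound above is
read off from the construction, which places gadgets of constant size along the
drawing after refining the grid by a constant factor.

\paragraph{A narrow system.}
We first express~\eqref{eq:L} by \emph{basic constraints}, which have the forms
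\[v=1,\qquad u+v=w,\qquad v>0,\qquad v\in\{0,1\}.\]
A linear equation or strict inequality of constant size with integer
coefficients needs constantly many basic constraints and auxiliary variables.
So does a Boolean gate: for $u,v,g\in\{0,1\}$, we have $g=\neg(u\wedge v)$ if
and only if $u+v+2g-2\in\{0,1\}$.

Our system has polylogarithmically many \emph{global} variables. These are the
bits of $z$, the values of the gates of $V$, a tolerance $\eta$, and one real
variable $t_0$ for each query to $y$. We require that the gate values are bits,
that the ordinary gates are correct, and that the output is $1$.

The rest of the system consists of $m$ \emph{cells}. Cell $i$, for $0\le i<m$,
contains the variable $Y_i$ and the following constraints.
\begin{enumerate}
\item It contains $4e_{i+1}=e_i$. We also require $e_0=1$ and $e_m=\eta$, so
that $\eta=4^{-m}$.
\item If $i<n$, then for each query to $x$ it contains a circuit of size
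$O(\log m)$, which enforces that the answer is $x_i$ if the address is $i$.
\item For each query to $y$, it contains a circuit computing a bit $s$, which
is $1$ if and only if the row of the address is $i$. It also contains the two
inequalities expressing
\[|t_0-Y_i|<\eta+2(1-s).\]
\item For each query to $y$, it contains a bit $b_i$, the equation
$t_{i+1}=2t_i-b_i$, and a circuit enforcing that the answer is $b_i$ if the
column of the address is $i$. We also require $-1<4t_m<5$.
\end{enumerate}
Each query to $y$ has its own variables $s$, $b_i$, and $t_i$.

Suppose that $x\in L$ and $Y\in[0,1]^m$. Choose $z$ such that $V$ accepts with
the table $\tab(Y)$. For a query to row $\rho$, let $t_i=\sigma^i(Y_\rho)$ and
let $b_i$ be digit $i$ of $Y_\rho$. This gives a solution. All its values,
including the auxiliary ones, are bounded by an absolute constant.

Suppose that $x\notin L$ and that there is a solution with $Y=Y^*$. Consider a
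query to row $\rho$, and let $\mu$ be the midpoint of $b_0\dots b_{m-1}$. The
equations give $t_0=\mu+2^{-m}(t_m-\frac12)$. Therefore
\[|\mu-Y^*_\rho|<\tfrac34\cdot2^{-m}+4^{-m}\le2^{-m}.\]
Distinct midpoints differ by at least $2^{-m}$, so $b_0\dots b_{m-1}$ is row
$\rho$ of $y^*$. Hence all queries are answered according to $x$ and $y^*$, and
$V$ accepts. This contradicts the choice of $y^*$.

\paragraph{Removing the crossings.}
Give every cell its own copy of each global variable, and equate the copies in
consecutive cells. Put the constraints that lie in no cell into the first or
the last cell, according to their variables. Now each cell has polylogarithmic
size and interacts only with its two neighbors. With further copies, the
incidence graph has maximum degree three.

We draw each cell orthogonally, with crossings, in a square of polylogarithmic
side length, and we arrange these squares in a row. The drawing has $\Ot(m)$
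grid points. Where an edge of a variable $u$ crosses an edge of a variable $v$,
we insert the planar crossing gadget of~\cite[Section 2.1]{DKMR}:
\[u+v=w,\qquad u+v'=w,\qquad u'+v=w.\]
It forces $u'=u$ and $v'=v$, and the two edges continue from $u'$ and $v'$. We
obtain a planar drawing on $\Ot(m)$ grid points. The values in the solutions
constructed above are still bounded by an absolute constant $C$.

\paragraph{Changing the constraints.}
Fix a power of two $K\ge2C$. We represent each variable $v$ by $\hat v=1+v/K$
and replace the basic constraints as follows. Every occurrence of $1$ stands
for a new variable with the constraint $X=1$.
\begin{itemize}
\item The constraint $u+v=w$ becomes $\hat u+\hat v=S$ and $\hat w+1=S$.
\item The constraint $v>0$ becomes $1+P=\hat v$. Here we use that all variables
in Lemma~\ref{lem:gadgets} are positive.
\item The constraint $v=1$ becomes $1+P=\hat v$, where $P=1/K$ is obtained from
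$1$ by repeated halving.
\item For $v\in\{0,1\}$, we apply the map $U\mapsto2U-1$ to $\hat v$ exactly
$\log_2K$ times, using $U+U=S$ and $U'+1=S$ in each step. This yields a
variable $B=1+v$. We then require $B\cdot B'=1$ and $B+2B'=3$, which holds if
and only if $B\in\{1,2\}$.
\end{itemize}
A variable $U$ can be copied to $U^*$ by $U+1=S$ and $U^*+1=S$. With such
copies, each replacement is a planar gadget of constant size and maximum degree
three, attached by one edge to each of its original variables. Every solution
of the new system in $(0,5)$ gives a solution of the old one. Conversely, every
solution of the old system with values in $[-C,C]$ extends to a solution of the
new one in $(0,5)$.

Finally, we apply Lemma~\ref{lem:gadgets}. Each fixed vertex receives its
position as a one-point segment. The vertex of $\hat Y_i$ receives the segment
of positions that encode $1\le\hat Y_i\le1+1/K$, that is, $0\le Y_i\le1$. If
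$x\in L$, then every placement extends to a realizing drawing. If $x\notin L$,
then the placement encoding $Y^*$ does not. The construction takes time
$\Ot(n)$, and the proof of Theorem~\ref{thm:geo} is complete. \qed

\section{Discussion and Open Problems}

The exponent in Theorem~\ref{thm:time} is probably the best that a simulation
of this kind can give. Renegar's algorithm~\cite{Renegar} decides $\TR_k$ in
time $2^{\Ot(N^k)}$. A reduction in time $\Ot(n)$ from $\NT(n^{k+\eps})$ to
$\TR_k$ would therefore beat exhaustive search by a power in the exponent, for
every language in that class. In particular, our method says nothing about a
single block.

\begin{q}
Does ETR require time $N^{1+\eps}$ for some $\eps>0$? Does UETR require
circuits of that size?
\end{q}

Our reduction to plane graphs fixes many vertices and all face areas. The
original problem offers no such control.

\begin{q}
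Does recognizing area-universal plane graphs require time $N^{2-o(1)}$?
\end{q}

Finally, Corollary~\ref{cor:ab} does not say which of the two inclusions is
expensive to reverse. Our sentences store many bits in one real variable, but
we do not know how to store many real numbers in one.

\begin{q}
Can one rule out, without any assumption, a reduction from UETR to ETR in time
$N^{2-\eps}$?
\end{q}

\end{document}
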